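\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage[totalwidth=17cm,totalheight=24cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\dr}{\partial}
\newcommand{\Tb}{\overline{T}}
\newcommand{\ph}{\hat{p}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{On weakly convex star-shaped polyhedra in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schlenker proved that a weakly convex polyhedron in $\R^3$ is infinitesimally
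rigid as soon as it is star-shaped with respect to a vertex. We extend this
theorem, and its generalization by Izmestiev and Schlenker, to $\R^d$. The
extension requires the interior edges to have rank at least $d-3$, a condition
which is empty for $d=3$ and holds for all regular triangulations. The bound
is optimal: for every $d\geq 4$, both statements fail with rank $d-4$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Rigidity and convexity.}

In this paper a {\it polyhedron} is a compact connected region
$P\subset\R^d$, $d\geq 3$, bounded by an embedded simplicial hypersurface.
A {\it motion} assigns a vector $q_i\in\R^d$ to each vertex $p_i$. It is a
{\it flex} if $\langle p_i-p_j,q_i-q_j\rangle=0$ for all edges $p_ip_j$ of
$\dr P$, and $P$ is {\it infinitesimally rigid} if all its flexes are
restrictions of Killing fields. Convex polyhedra have this property. This is
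due to Dehn \cite{dehn} and Alexandrov \cite{alex} for $d=3$, and to Whiteley
\cite{whiteley} in general.

\begin{thm}[Dehn, Alexandrov, Whiteley]\label{tm:convex}
A convex polytope of dimension $d\geq 3$, with its boundary triangulated
without new vertices, is infinitesimally rigid.
\end{thm}

Without convexity there are generic results, such as the theorem of Kalai
\cite{kalai} that connected triangulated $(d-1)$-manifolds are generically
rigid in $\R^d$ for $d\geq 4$. They do not tell whether a given polyhedron is
infinitesimally rigid.

\subsection{Weakly convex polyhedra.}

A polyhedron is {\it weakly convex} if each of its vertices is an extreme
point of its convex hull. A {\it triangulation} of $P$ will always extend the
given one on $\dr P$ and have no other vertex. We say that $P$ is
{\it star-shaped} with respect to a vertex $p_0$ if it has a triangulation
whose $d$-simplices all contain $p_0$.

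For $d=3$, the rigidity of weakly convex polyhedra which can be triangulated
was first studied by Schlenker \cite{rcnp} and by Connelly and Schlenker
\cite{vienna}. Schlenker \cite{star} then proved it for polyhedra which are
star-shaped with respect to a vertex. Izmestiev and Schlenker \cite{IS}
obtained it more generally when $P$ is also {\it weakly codecomposable}, so
that a triangulation of $P$ extends to a triangulation of a convex polytope
$Q$ using only extreme points of $Q$. These proofs work with the dihedral
angles along the edges, and are specific to dimension $3$. In view of Theorem
\ref{tm:convex} one is led to the following.

\begin{question}\label{q:main}
Do the theorems of \cite{star} and \cite{IS} hold in $\R^d$?
\end{question}

\subsection{Main results.}

The answer depends on one integer attached to each interior edge, that is, to
each edge of the triangulation which is not contained in $\dr P$.

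\begin{defi}
Let $T$ be a triangulation of $P$. A function $H:P\to\R$ is {\it $T$-convex}
if it is affine on each simplex of $T$ and locally convex in the interior of
$P$. For an interior edge $e$, let $r_H(e)$ be the dimension of the affine
span of the gradients of $H$ on the $d$-simplices containing $e$. The
{\it rank} of $e$ in $T$ is the maximum of $r_H(e)$ over all $T$-convex
functions $H$.
\end{defi}

The rank lies between $0$ and $d-1$. It is equal to $d-1$ for all interior
edges when $T$ is {\it regular}, i.e., when some $T$-convex function is bent
along every interior $(d-1)$-simplex.

\begin{thm}\label{tm:star}
Let $P\subset\R^d$ be weakly convex and star-shaped with respect to a vertex.
If all interior edges of the corresponding triangulation have rank at least
$d-3$, then $P$ is infinitesimally rigid.
\end{thm}

\begin{thm}\label{tm:codec}
Let $\Tb$ be a triangulation of a convex polytope $Q\subset\R^d$ whose
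vertices are the extreme points of $Q$, and let $P$ be a polyhedron
triangulated by a subcomplex $T$ of $\Tb$. If all interior edges of $T$ have
rank at least $d-3$ in $\Tb$, then $P$ is infinitesimally rigid.
\end{thm}

For $d=3$ there is no condition on the rank, and these are the theorems of
\cite{star} and \cite{IS}. In every dimension, Theorem \ref{tm:codec} applies
to all weakly convex polyhedra whose facets appear in a weighted Delaunay
triangulation of their vertices. Here is a special case.

\begin{cor}\label{cr:slide}
Let $u_1,\cdots,u_v$ be the vertices of a simplicial convex polytope in $\R^d$
containing $0$ in its interior. Replace each $u_i$ by $t_iu_i$, with $t_i>0$,
and keep the combinatorics. If the resulting polyhedron is weakly convex, it
is infinitesimally rigid.
\end{cor}

The number $d-3$ cannot be lowered. In particular, taken literally, Question
\ref{q:main} has a negative answer for all $d\geq 4$.

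\begin{thm}\label{tm:sharp}
For every $d\geq 4$ there is a weakly convex polyhedron $P\subset\R^d$, with
the combinatorics of the cross-polytope, which is star-shaped with respect to
a vertex and is not infinitesimally rigid. Its triangulation $T$ extends to a
triangulation $\Tb$ of the convex hull of $P$, and has only one interior edge.
This edge has rank $d-4$, both in $T$ and in $\Tb$.
\end{thm}

Infinitesimally flexible frameworks on the graph of the cross-polytope were
studied by Borcea \cite{borcea}. What matters here is that the examples are
embedded, star-shaped and weakly convex.

\subsection{A more precise statement.}

In section 2 we attach to each $T$-convex function $H$ a symmetric matrix
$\Lambda_H$, indexed by the interior edges of $T$. For $d=3$ it is, up to a
rescaling of the variables, the matrix used in \cite{star,IS}: the Jacobian of
the total angles around the interior edges with respect to their lengths. The
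next result makes no assumption on ranks.

\begin{thm}\label{tm:lambda}
Let $T$ be a triangulation of a weakly convex polyhedron $P\subset\R^d$, and
let $H$ be $T$-convex. Suppose that
\begin{enumerate}
\item all $d$-simplices of $T$ have a common vertex, or
\item $P$ is convex.
\end{enumerate}
Then $\Lambda_H$ is positive semi-definite, and its kernel is spanned by the
interior edges $e$ with $r_H(e)<d-3$.
\end{thm}

It will follow that, in the settings of Theorems \ref{tm:star} and
\ref{tm:codec}, a flex preserves at first order the length of each interior
edge of rank at least $d-3$, whatever the ranks of the others. So the
dimension of the space of flexes, modulo Killing fields, is at most the number
of interior edges of smaller rank.

\subsection{About the proofs.}

We replace angles by conewise polynomial functions on a fan, as in the work of
Brion \cite{brion}. Their relation to rigidity is known, see Lee \cite{lee}.
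The idea of studying a hypersurface through the pairing on the region that it
bounds appears, for generic positions, in the work of Adiprasito
\cite{adiprasito}.

In the star-shaped case the proof is elementary. The main point is that the
function describing $\dr P$ can be exchanged for the one describing the convex
hull, without changing $\Lambda_H$. This turns $\Lambda_H$ into the energy of
a graph with non-negative weights, similar to the expressions of mixed volumes
used by Shenfeld and van Handel \cite{SvH}. For $d=3$ it gives a new proof of
the theorem of \cite{star}.

In the convex case we split $\Lambda_H$ in two. One part lives on the
$3$-dimensional faces of the graph of $H$, and is positive by \cite{IS}. The
other is positive by the Hodge--Riemann relations of Karu \cite{karu}. An
algebraic analog of this positivity is the theorem of de Cataldo and
Migliorini on semismall maps \cite{dCM}. The examples, in section 5, are
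iterated bipyramids over the Sch\"onhardt octahedron.

\section{Conewise polynomial functions}

Let $\Phi$ be a simplicial fan in $\R^n$ whose maximal cones have dimension
$n$, and let $|\Phi|$ be its support. A cone is {\it interior} if it is not
contained in the boundary of $|\Phi|$. Conewise polynomial functions on
$|\Phi|$ are always continuous.

Choose a generator $w_\alpha$ on each ray. Let $\xi_\alpha$ be the conewise
linear function equal to $1$ at $w_\alpha$ and to $0$ at the other generators.
For a cone $\tau$, let $\xi_\tau$ be the product of the $\xi_\alpha$ over its
rays, and let $|\tau|$ be the volume of the parallelepiped spanned by its
generators. If $\sigma$ is a maximal cone, we write $f^\sigma$ for the
polynomial which agrees with $f$ on $\sigma$, and we set
$$ \phi_\sigma:=|\sigma|\,(\xi_\sigma)^\sigma~,\qquad
\int_\Phi f:=\sum_\sigma \frac{f^\sigma}{\phi_\sigma}~. $$
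This is a rational function on $\R^n$. It does not depend on the choice of the
generators, and $\int_\Phi$ commutes with multiplication by polynomials. For
$G$ conewise linear, $\dr_\tau G$ is the convex hull of the gradients of $G$
on the maximal cones containing $\tau$. It is a polytope parallel to
$\tau^\perp$.

\begin{prop}[see \cite{brion,lawrence}]\label{pr:brion}
\begin{enumerate}
\item $\int_\Phi f$ does not change when $\Phi$ is replaced by a simplicial
subdivision.
\item If $f$ is homogeneous of degree $m$ and vanishes on the boundary of
$|\Phi|$, then $\int_\Phi f$ is a homogeneous polynomial of degree $m-n$. It
is therefore zero if $m<n$, and a number if $m=n$.
\item Let $\tau$ be an interior cone of dimension $k$, and let
$G_1,\cdots,G_{n-k}$ be conewise linear and locally convex in the interior of
$|\Phi|$. Then
$$ \int_\Phi\xi_\tau G_1\cdots G_{n-k}=
\frac{(n-k)!}{|\tau|}\,V(\dr_\tau G_1,\cdots,\dr_\tau G_{n-k})~, $$
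where $V$ is the mixed volume in $\tau^\perp$, and $V=1$ if $k=n$.
\end{enumerate}
\end{prop}

These facts are usually stated for complete fans, but this makes no
difference. Point (1) is an identity for each cone, and (2) holds because the
poles coming from the two sides of a wall cancel. In (3) one can use (2) to
subtract from the $G_j$ linear forms, so that they vanish on $\tau$. The
statement is then the formula of Brion and Lawrence for the complete fan
induced in $\tau^\perp$. We also recall that mixed volumes are non-negative,
and are positive exactly when the polytopes contain segments, one in each,
with linearly independent directions \cite[Theorem 5.1.8]{schneider}.

Now let $T$ be a simplicial complex in $\R^d$, with vertices $p_i$. We
identify $\R^d$ with the hyperplane $\{t=1\}$ in $\R^d\times\R$, and $T$ with
the fan of the cones over its simplices, with generators $\ph_i=(p_i,1)$.
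Functions which are affine on the simplices become conewise linear. To a
family $c=(c_{ij})$ of numbers indexed by the edges of $T$ we associate
$$ f_c:=\sum c_{ij}\,\xi_i\xi_j~. $$
The $f_c$ are exactly the conewise quadratic functions vanishing on all rays.
One should think of $c_{ij}$ as a variation of half the squared length of
$p_ip_j$. Accordingly, a motion $q$ {\it induces} the family
$c(q)_{ij}=\langle p_i-p_j,q_i-q_j\rangle$.

\begin{lemma}\label{lm:motion}
A family $c$ is induced by a motion if and only if $f_c$ is a sum of products
of a linear form by a conewise linear function.
\end{lemma}

\begin{proof}
Such a sum can be written as $\sum_i\ell_i\xi_i$, where the $\ell_i$ are
linear forms. It vanishes on the rays if and only if $\ell_i(\ph_i)=0$ for all
$i$, which means that $\ell_i(p,1)=\langle q_i,p_i-p\rangle$ for some
$q_i\in\R^d$. The coefficient of $\xi_i\xi_j$ is then
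$\ell_i(\ph_j)+\ell_j(\ph_i)=c(q)_{ij}$.
\end{proof}

\begin{defi}
Let $T$ be a triangulation of $P$ and let $H$ be $T$-convex. We call $E$ the
space of families $c$ which vanish on the edges of $\dr P$. For $c\in E$ and
any family $c'$, let
$$ \Lambda_H(c,c'):=\int_T f_c\,f_{c'}\,H^{d-3}~. $$
\end{defi}

The integrand has degree $d+1$ and vanishes on $\dr P$, so this is a number.
We identify the interior edges with the canonical basis of $E$. The matrix in
Theorem \ref{tm:lambda} is the restriction of $\Lambda_H$ to $E\times E$. By
Proposition \ref{pr:brion} (2), it does not change when an affine function is
added to $H$. For the same reason, Lemma \ref{lm:motion} shows that
\begin{equation}\label{eq:motion}
\Lambda_H(c,c(q))=0\quad\mbox{for all $c\in E$ and all motions $q$.}
\end{equation}

This leads to a geometric expression for $\Lambda_H$. Given an interior edge
$e$ and a family $c$, we say that a motion $q$ is {\it adapted} to $(e,c)$ if
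$c(q)$ agrees with $c$ on the sides of all triangles of $T$ containing $e$.
Adapted motions exist. First choose $q$ at the endpoints of $e$, parallel to
$e$. Then choose it at the third vertex of each of those triangles, parallel
to the triangle.

\begin{lemma}\label{lm:local}
If $q$ is adapted to $(e,c)$, then
$$ \Lambda_H(e,c)=\sum_{\tau\supset e}
\frac{(d-3)!\,\vol_{d-3}(\dr_\tau H)}{|\tau|}\,(c-c(q))_{e(\tau)}~, $$
where the sum is over the tetrahedra of $T$ containing $e$, and $e(\tau)$ is
the edge of $\tau$ opposite to $e$. In particular:
\begin{enumerate}
\item if $r_H(e)<d-3$, then $\Lambda_H(e,\cdot)=0$,
\item if $d=3$, then
$\Lambda_H(e,e')=\frac{1}{l_el_{e'}}\frac{\dr\theta_e}{\dr l_{e'}}$, where
$l_e$ is the length of $e$ and $\theta_e$ the total angle around it.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{eq:motion}) we can replace $c$ by $c-c(q)$. We have
$\xi_ef_{c-c(q)}=\sum_\tau(c-c(q))_{e(\tau)}\xi_\tau$, so the formula follows
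from Proposition \ref{pr:brion} (3). Point (1) holds because
$\dr_\tau H\subset\dr_eH$ and $\dim\dr_eH=r_H(e)$.

For (2), let the lengths vary according to $l\,\delta l=c$. Then
$\delta\theta_e/l_e$ is a linear function of $c$ which vanishes on the
families $c(q)$, so we can again replace $c$ by $c-c(q)$. In each tetrahedron
$\tau\supset e$, only the length of $e(\tau)$ now varies. By the law of
cosines, the dihedral angle of $\tau$ at $e$ varies by
$l_e(c-c(q))_{e(\tau)}/6\vol(\tau)$. Since $|\tau|=6\vol(\tau)$, we recover
the same sum.
\end{proof}

\section{The rigidity of star-shaped polyhedra}

In this section $P$ is weakly convex, with convex hull $Q$, and all
$d$-simplices of $T$ contain the vertex $p_0=0$. The facets of those simplices
opposite to $p_0$ lie in $\dr P$, so all interior edges contain $p_0$.

The simplices of $T$ span a simplicial fan $\Phi$ in $\R^d$, with generators
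$p_i$, $i\neq 0$. The ray through $p_i$ is interior exactly when the edge
$p_0p_i$ is. We normalize $H$ by $H(0)=0$, and extend it as a conewise linear
function on $\Phi$. It is locally convex in the interior of $|\Phi|$. Given
$c\in E$, we consider on $\Phi$ the functions
$$ A:=\sum_{i\neq 0}c_{0i}\,\xi_i~,\qquad D:=\sum_{i\neq 0}\xi_i~. $$
Note that $A$ vanishes on the boundary of $|\Phi|$, and that $P=\{D\leq 1\}$.

\begin{lemma}\label{lm:reduce}
$\Lambda_H(c,c)=-\int_\Phi A^2DH^{d-3}$.
\end{lemma}

\begin{proof}
On the fan over $T$, the functions $H$ and $\xi_i$, $i\neq 0$, do not depend
on $t$, and agree with the functions of the same name on $\Phi$. Moreover
$\xi_0=t-D$, $f_c=\xi_0A$, and corresponding maximal cones have the same
$|\sigma|$. Cancelling one factor $\xi_0$ in each term gives
$\Lambda_H(c,c)=t\int_\Phi A^2H^{d-3}-\int_\Phi A^2DH^{d-3}$. The first
integral vanishes, since its integrand has degree $d-1$.
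\end{proof}

The function $D$ is in general not convex. The next lemma allows us to replace
it by a convex one.

\begin{lemma}\label{lm:cone}
Let $\Psi$ be a simplicial subdivision of a simplicial cone $\sigma$ of
dimension $d$, and let $G$ be conewise linear on $\Psi$. If $G$ vanishes on
the extreme rays of $\sigma$, then $\int_\Psi G=0$.
\end{lemma}

\begin{proof}
The function $\phi_\sigma G$ has degree $d+1$ and vanishes on $\dr\sigma$. So
$$ \mu:=\phi_\sigma\int_\Psi G=
\sum_{\sigma'}\frac{\phi_\sigma\,G^{\sigma'}}{\phi_{\sigma'}} $$
is a linear form. Let $w$ be a generator of $\sigma$. We evaluate this sum at
$w+\epsilon u$, with $u$ generic and $\epsilon\to 0$. There
$\phi_\sigma=O(\epsilon^{d-1})$. If $w$ spans a ray of $\sigma'$, then
$1/\phi_{\sigma'}=O(\epsilon^{1-d})$ and $G^{\sigma'}=O(\epsilon)$. Otherwise
$w$ has at least two non-zero coordinates in the basis of generators of
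$\sigma'$, so that $1/\phi_{\sigma'}=O(\epsilon^{2-d})$. In both cases the
term tends to $0$. So $\mu$ vanishes at all generators of $\sigma$, and
$\mu=0$.
\end{proof}

Each facet of $Q$ which does not contain $0$ lies in a hyperplane
$\{\ell=1\}$, with $\ell$ a linear form. Let $F$ be the maximum of those
forms. It is a convex function, and $F(p_i)=1=D(p_i)$ for all $i\neq 0$,
because $p_i$ is a vertex of $Q$.

Let $\Psi$ be a simplicial subdivision of $\Phi$ on which $F$ is conewise
linear. Since $0$ is a vertex of $Q$, there is a linear form $\lambda$ which
is positive on $Q\setminus\{0\}$. We choose the generators $w_\alpha$ of
$\Psi$ in $\{\lambda=1\}$, and now use the functions $\xi_\alpha$ of $\Psi$.
For two rays $\alpha,\beta$, possibly equal, at least one of which is
interior, let
$$ \omega_{\alpha\beta}:=\int_\Psi\xi_\alpha\xi_\beta FH^{d-3}~. $$

\begin{lemma}\label{lm:squares}
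We have $\omega_{\alpha\beta}\geq 0$ for $\alpha\neq\beta$. For each interior
ray $\alpha$,
\begin{equation}\label{eq:equilibrium}
\sum_\beta\omega_{\alpha\beta}=0~,\qquad
\sum_{\beta\neq\alpha}\omega_{\alpha\beta}(w_\beta-w_\alpha)=0~.
\end{equation}
Moreover, summing over the unordered pairs containing an interior ray,
\begin{equation}\label{eq:squares}
\Lambda_H(c,c)=\sum_{\{\alpha,\beta\}}\omega_{\alpha\beta}
\big(A(w_\alpha)-A(w_\beta)\big)^2~.
\end{equation}
\end{lemma}

\begin{proof}
If $\alpha\neq\beta$, then either $\xi_\alpha\xi_\beta=0$, or the two rays
span an interior cone and Proposition \ref{pr:brion} (3) applies. So
$\omega_{\alpha\beta}\geq 0$.

Any linear form $\ell$ is equal to $\sum_\beta\ell(w_\beta)\xi_\beta$ on
$|\Psi|$. For $\alpha$ interior, this gives
$$ \sum_\beta\omega_{\alpha\beta}\,\ell(w_\beta)=
\ell\int_\Psi\xi_\alpha FH^{d-3}=0~. $$
Taking $\ell=\lambda$ yields the first equation in (\ref{eq:equilibrium}), and
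the second then follows by letting $\ell$ vary.

On each maximal cone of $\Phi$, the function $A^2H^{d-3}$ is a polynomial, and
$D-F$ satisfies the hypothesis of Lemma \ref{lm:cone}. So
$\int_\Psi A^2(D-F)H^{d-3}=0$. By Lemma \ref{lm:reduce},
$$ \Lambda_H(c,c)=-\int_\Psi A^2FH^{d-3}
=\sum_{\alpha\ \mathrm{interior}}A(w_\alpha)\sum_{\beta\neq\alpha}
\omega_{\alpha\beta}\big(A(w_\alpha)-A(w_\beta)\big)~. $$
This is (\ref{eq:squares}), since $A$ vanishes on the rays which are not
interior.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:lambda}, case (1)]
By (\ref{eq:squares}), $\Lambda_H$ is positive semi-definite. By Lemma
\ref{lm:local}, its kernel contains the edges with $r_H(e)<d-3$. Conversely,
suppose that $\Lambda_H(c,c)=0$ and that $c_{0i}\neq 0$. We have to show that
$r_H(p_0p_i)<d-3$.

Let $\alpha$ be the ray through $p_i$. Join two distinct rays of $\Psi$ when
their weight $\omega$ is positive, and let $X$ be the connected component of
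$\alpha$ in this graph. By (\ref{eq:squares}), $A(w_\beta)$ has the same
non-zero value for all $\beta\in X$, so all rays in $X$ are interior. If $X$
had more than one element, the second equation in (\ref{eq:equilibrium}) would
fail at an extreme point of the convex hull of the $w_\beta$, $\beta\in X$.
So $\omega_{\alpha\beta}=0$ for all $\beta\neq\alpha$, and then also for
$\beta=\alpha$. Therefore
$$ \int_\Psi\xi_\alpha F^2H^{d-3}=\sum_\beta\omega_{\alpha\beta}F(w_\beta)=0~, $$
which means that
$V(\dr_\alpha F,\dr_\alpha F,\dr_\alpha H,\cdots,\dr_\alpha H)=0$.

Since the edge $p_0p_i$ is interior, no facet of $Q$ containing $p_i$ contains
$0$. The linear forms of all those facets thus belong to $\dr_\alpha F$. They
span the dual of $\R^d$, because $p_i$ is a vertex of $Q$. So $\dr_\alpha F$
has the full dimension $d-1$, and the mixed volume can vanish only if
$r_H(p_0p_i)=\dim\dr_\alpha H<d-3$.
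\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:star}]
Let $q$ be a flex of $P$, and let $c=c(q)$. Then $c\in E$, and
(\ref{eq:motion}) shows that $\Lambda_H(c,c)=0$ for all $T$-convex functions
$H$. By Theorem \ref{tm:lambda}, $c$ vanishes on each interior edge of rank at
least $d-3$, so $c=0$. On each $d$-simplex, $q$ is then the restriction of a
Killing field. Two simplices with a common facet give the same field, and the
interior of $P$ is connected, so $q$ is the restriction of a single Killing
field.
\end{proof}

\section{The rigidity of codecomposable polyhedra}

We need two known results. The first is stated in \cite{IS} for the matrix
$(\dr\theta_e/\dr l_{e'})$, which amounts to the same by Lemma
\ref{lm:local} (2).

\begin{thm}[Izmestiev, Schlenker \cite{IS}]\label{tm:IS}
Let $C$ be a convex polytope of dimension $3$, triangulated using only its
extreme points. Then its form $\Lambda^C$, which does not depend on $H$, is
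positive definite on the span of the interior edges.
\end{thm}

The second concerns a complete fan $\Sigma$ in $\R^n$, not necessarily
simplicial, and a simplicial subdivision $\Sigma'$. For a subfan $\Delta$ of
$\Sigma$, let $\cA(\Delta)$ be the space of continuous functions on $|\Delta|$
which are polynomial on the cones of $\Sigma'$, graded by the degree. It is a
module over the ring of conewise polynomial functions of $\Sigma$. We call $I$
the ideal of polynomials on $\R^n$ vanishing at $0$.

\begin{thm}[\cite{BBFK1,BBFK2,BL1,BL2}, Karu \cite{karu}]\label{tm:karu}
There are decompositions of graded modules
$\cA(\Delta)=\cL(\Delta)\oplus\cK(\Delta)$, compatible with the restrictions
to subfans, with the following properties.
\begin{enumerate}
\item $\cL$ contains the constants. For each cone $\sigma\neq 0$ of $\Sigma$,
restriction induces an isomorphism from $\cL(\sigma)/I\cL(\sigma)$ to
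$\cL(\dr\sigma)/I\cL(\dr\sigma)$.
\item Let $G$ be a convex function whose domains of linearity are the maximal
cones of $\Sigma$. Let $IH=\cL(\Sigma)/I\cL(\Sigma)$, and let $\Pi^j$ be the
kernel of $G^{n-2j+1}$ in $IH^j$. For $k\leq n/2$, multiplication by powers of
$G$ identifies $IH^k$ with $\Pi^0\oplus\cdots\oplus\Pi^k$. This sum is
orthogonal for the form $(f,g)\mapsto\int_{\Sigma'}fg\,G^{n-2k}$, which is
definite of sign $(-1)^j$ on $\Pi^j$.
\end{enumerate}
\end{thm}

The splitting and point (1) are the decomposition theorem for the
intersection cohomology of fans, see \cite[1.3--1.5]{BBFK2}, where degrees are
doubled. Point (2) is the hard Lefschetz theorem with the Hodge--Riemann
relations. The pairing can be computed on $\Sigma'$ by the Compatibility
Theorem of \cite{BBFK2}.

\begin{remark}\label{rk:index}
Suppose that $\Sigma'$ has the same rays as $\Sigma$, and let $\nu$ be their
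number. On a ray, $\cA$ is generated by the constants, so $\cK$ is zero. It
follows that $\cK(\Delta)$ has no non-zero element of degree $1$, and that
$\cL^1(\Delta)=\cA^1(\Delta)$ for all $\Delta$. Thus $\dim IH^1=\nu-n$. For
$k=1$, and for $k=2$ if $n\geq 4$, the form in (2) is therefore
non-degenerate, with exactly $\nu-n-1$ negative eigenvalues.
\end{remark}

We now consider a triangulation $T$ of a convex polytope $P$, whose $v$
vertices are the extreme points of $P$, and a $T$-convex function $H$. The
maximal domains on which $H$ is affine, together with their faces, form a
subdivision of $P$ into convex polytopes, which we call {\it cells}. Each cell
is triangulated by $T$, using only its own extreme points.

If $\tau$ is a simplex of $T$ not contained in $\dr P$, then $\dr_\tau H$
depends only on the smallest cell $C$ containing $\tau$, and has dimension
$d-\dim C$. We write
$$ E=E_2\oplus E_3\oplus E_4~, $$
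where the summands are spanned by the interior edges whose smallest cell has
dimension at most $2$, equal to $3$, and at least $4$, respectively. So $E_4$
is spanned by the edges with $r_H(e)<d-3$.

\begin{lemma}\label{lm:cells}
There are numbers $m_C>0$, indexed by the $3$-cells not contained in $\dr P$,
such that for $c\in E_3$ and any $c'$,
$$ \Lambda_H(c,c')=\sum_Cm_C\,\Lambda^C(c|_C,c'|_C)~. $$
\end{lemma}

\begin{proof}
We can suppose that $c$ is an edge $e$, interior to such a $3$-cell $C$.
Choose a motion adapted to $(e,c')$ which is parallel to $C$ at the vertices
of $C$, and apply Lemma \ref{lm:local} both to $P$ and to $C$. A tetrahedron
$\tau\supset e$ which is not contained in $C$ lies in no $3$-cell, so
$\vol_{d-3}(\dr_\tau H)=0$. For $\tau\subset C$, the numbers
$\vol_{d-3}(\dr_\tau H)$ and $|\tau|/\vol(\tau)$ are positive and depend only
on $C$. So the two sums differ by a positive factor which depends only on $C$.
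\end{proof}

\begin{lemma}\label{lm:split}
Each $c\in E$ can be written as $c=c^0+c^1$, with $c^0\in E$ and
$c^1\in E_3\oplus E_4$, in such a way that:
\begin{enumerate}
\item on each $3$-cell $C$, $c^0$ is induced by a motion parallel to $C$,
\item $\Lambda_H(c^0,c^0)>0$ unless $c^0=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\it The fan.} Put the origin of $\R^d$ in the interior of $P$, and let
$w=(0,-1)\in\R^d\times\R$. Let $\Sigma$ be the complete fan made of the cones
over the cells, and of the cones spanned by $w$ and a cell in $\dr P$, with
their faces. The same construction applied to $T$ gives a simplicial
subdivision $\Sigma'$, with the same $v+1$ rays.

Let $D:\R^d\to\R$ be the gauge function of $P$. The function $\xi$ associated
to the generator $w$ is $\max(0,D-t)$, which is convex and conewise linear on
$\Sigma$. Extend $H$ to $\Sigma$ by $H(w)=0$. The function $\xi$ is bent along
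all walls of $\Sigma$, except those separating two $d$-cells and those
corresponding to two adjacent $(d-1)$-cells in the same facet of $P$. Along
the latter walls, $H$ is convex and bent. So $G_s:=H+s\xi$ satisfies the
hypothesis of Theorem \ref{tm:karu} (2) for $s$ large enough.

{\it The splitting.} Extend $f_c$ by zero, and write $f_c=f^0+f^1$, with
$f^0\in\cL^2(\Sigma)$ and $f^1\in\cK^2(\Sigma)$. Both terms vanish on each
cone of $\Sigma$ on which $f_c$ vanishes, in particular on the rays and on the
cones containing $w$. So $f^0=f_{c^0}$ and $f^1=f_{c^1}$, with $c^0,c^1\in E$.

Let $\sigma$ be the cone over a cell of dimension $1$ or $2$. On a segment, or
on a polygon triangulated by diagonals, every family is induced by a motion.
By Lemma \ref{lm:motion} and Remark \ref{rk:index}, $f^1|_\sigma$ belongs to
$I\cA^1(\sigma)\subset\cL(\sigma)$. It also belongs to $\cK(\sigma)$, so it is
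zero. This shows that $c^1\in E_3\oplus E_4$.

Now let $\sigma$ be the cone over a $3$-cell $C$ with $u$ vertices. The
surface $\dr C$ has $3u-6$ edges and is infinitesimally rigid in the affine
span of $C$, so every family on its edges is induced by a motion. Hence
$f^0|_{\dr\sigma}\in I\cL(\dr\sigma)$. By Theorem \ref{tm:karu} (1),
$f^0|_\sigma\in I\cL(\sigma)$. Lemma \ref{lm:motion} then gives (1).

{\it Positivity.} Consider on $IH^2$ the form
$B_s(f,g)=\int_{\Sigma'}fg\,G_s^{d-3}$. By Remark \ref{rk:index} it is
non-degenerate, with $v-d-1$ negative eigenvalues. We will find a negative
definite subspace of this dimension which is orthogonal to $f^0$.

Let $\Theta$ be the fan in $\R^d$ over the simplices of $\dr P$. It subdivides
the fan over the faces of $P$, without new rays. Remark \ref{rk:index},
applied with $k=1$ and $G=D$, gives a space $U$ of functions
$a=\sum_ia_i\xi_i$, of dimension $v-d-1$, on which $\int_\Theta a^2D^{d-2}$ is
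negative definite. We regard those sums as functions on $\Sigma'$. On the
cones containing $w$, the $\xi_i$ do not depend on $t$, and $\xi=D-t$. So,
cancelling one factor $\xi$ as in Lemma \ref{lm:reduce},
$$ \lim_{s\to\infty}s^{3-d}B_s(\xi a,\xi a)=\int_{\Sigma'}a^2\xi^{d-1}
=\int_\Theta a^2(D-t)^{d-2}=\int_\Theta a^2D^{d-2}~. $$
Here $\xi a\in\cL^2(\Sigma)$, because $a\in\cL^1(\Sigma)$ and $\xi$ is
conewise linear on $\Sigma$. For $s$ large, the image of $\xi U$ in $IH^2$ is
thus a negative definite subspace of dimension $v-d-1$, and its orthogonal
complement is positive definite.

Since $\xi f^0=0$, the class of $f^0$ lies in this complement, and
$B_s(f^0,f^0)=\Lambda_H(c^0,c^0)$. So this number is positive unless
$f^0\in I\cL(\Sigma)$. In that case $c^0$ is induced by a motion, by Lemma
\ref{lm:motion}. This motion is a flex of $P$ because $c^0\in E$, and Theorem
\ref{tm:convex} shows that $c^0=0$.
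\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:lambda}, case (2)]
By Lemma \ref{lm:local}, $E_4$ is contained in the kernel of $\Lambda_H$. Let
$c\in E$, and use Lemma \ref{lm:split} to write $c=c^0+c^3+c^4$, with
$c^3\in E_3$ and $c^4\in E_4$. Lemma \ref{lm:cells}, and (\ref{eq:motion})
applied in each $3$-cell, show that $\Lambda_H(c^3,c^0)=0$. Therefore
$$ \Lambda_H(c,c)=\Lambda_H(c^0,c^0)+\sum_Cm_C\,\Lambda^C(c^3|_C,c^3|_C)~. $$
By Lemma \ref{lm:split} and Theorem \ref{tm:IS}, all terms are non-negative,
and they all vanish only if $c^0=c^3=0$, that is, if $c\in E_4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:codec}]
Let $q$ be a flex of $P$. Let $c$ be equal to $c(q)$ on the edges of $T$, and
to $0$ on the other edges of $\Tb$. It is supported on the interior edges of
$T$, so $f_c$ vanishes outside $P$. For any $\Tb$-convex function $H$, the
number $\Lambda_H(c,c)$ is then the same for $\Tb$ as for $T$, and it is zero
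by (\ref{eq:motion}). Theorem \ref{tm:lambda}, applied to $Q$, shows that $c$
vanishes on the edges of rank at least $d-3$ in $\Tb$. So $c=0$, and we
conclude as for Theorem \ref{tm:star}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cr:slide}]
Let $P$ be the new polyhedron, and give the height $t_i$ to its vertex
$t_iu_i$. Consider a facet of the initial polytope, lying in a hyperplane
$\{\ell=1\}$. Then $\ell(t_iu_i)=t_i$ for the vertices of this facet, and
$\ell(t_iu_i)<t_i$ for the others. So each facet of $P$ is the projection of a
face of the lower convex hull of the lifted vertices. As the facets are
simplices, this remains true after a small generic perturbation of the
heights. Thus $\dr P$, and therefore $P$, is a subcomplex of a regular
triangulation of the convex hull of $P$. All interior edges have rank $d-1$,
and Theorem \ref{tm:codec} applies.
\end{proof}

\section{Infinitesimally flexible cross-polytopes}

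Let $d\geq 4$ and $k=d-4$. The indices $i,j,l$ run from $1$ to $d-1=k+3$. Set
$\rho_i=2^{k+1-i}$ for $i\leq k$, and $\rho_i=1$ for $i>k$. We write $i\to j$
when $i<j$, except that the arrow between $k+1$ and $k+3$ is reversed, so that
the last three indices form a cycle. Let
$$ m_{ii}=\rho_i~,\qquad m_{ij}=\rho_i+\rho_j\ \mbox{ if $i\to j$}~,\qquad
m_{ij}=0\ \mbox{ if $j\to i$}~. $$
Then, for all $i$ and $j$,
\begin{equation}\label{eq:sym}
m_{ij}+m_{ji}=\rho_i+\rho_j~.
\end{equation}
Let $a,b,y_1,\cdots,y_{d-1}$ be a basis of $\R^{d+1}$, and let
$$ x_i:=a+\rho_ib-\sum_jm_{ij}\,y_j~. $$
For $\epsilon>0$ small, the linear form equal to $1$ at $a$ and $b$, and to
$\epsilon$ at the $y_j$, is positive on those $2d$ vectors. We take it as the
coordinate $t$. The rays through the vectors then meet $\R^d=\{t=1\}$ in $2d$
points, which we denote by the same letters. Let $T_d$ be the collection of
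the simplices $[a,b,z_1,\cdots,z_{d-1}]$, where $z_i\in\{x_i,y_i\}$, with
their faces, and let $P_d$ be their union.

\begin{lemma}\label{lm:embedded}
$P_d$ is a polyhedron with the combinatorics of the cross-polytope,
triangulated by $T_d$. It is star-shaped with respect to $a$, and $ab$ is the
only interior edge.
\end{lemma}

\begin{proof}
The matrix $(m_{ij})$ is block triangular, with diagonal blocks
$\rho_1,\cdots,\rho_k$ and
$$ \begin{pmatrix}1&2&0\\0&1&2\\2&0&1\end{pmatrix}~. $$
So all its principal minors are positive. By a theorem of Samelson, Thrall and
Wesler \cite{STW}, see also \cite[Theorem 3.3.7]{CPS}, this implies that each
vector of $\R^{d+1}/\langle a,b\rangle$ has a unique expression as
$\sum_iX_ix_i+\sum_iY_iy_i$, with $X_i,Y_i\geq 0$ and $X_iY_i=0$. Hence $T_d$
is a simplicial complex, the join of the edge $ab$ with the boundary of a
$(d-1)$-dimensional cross-polytope. The lemma follows.
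\end{proof}

\begin{lemma}\label{lm:position}
$P_d$ is weakly convex.
\end{lemma}

\begin{proof}
For each of the $2d$ vectors we give a linear form $\ell$ which is negative on
it and non-negative on the others. The values on the basis which are not
mentioned are zero.
\begin{itemize}
\item For $a$, take $\ell(a)=-\epsilon$ and $\ell(b)=1$, with $\epsilon$
small. For $b$, exchange those values. For $y_j$, take $\ell(y_j)=-1$.
\item For $x_i$ with $i>k$, let $j$ be the index such that $i\to j$. Take
$\ell(b)=3/2$ and $\ell(y_j)=1$. The values at $x_i$, at $x_j$ and at the
third vector of the cycle are $-1/2$, $1/2$ and $3/2$. For $l\leq k$,
$\ell(x_l)=\rho_l/2-1\geq 0$.
\item For $x_k$, if $k\geq 1$, take $\ell(b)=5/4$ and $\ell(y_j)=1/3$ for
$j>k$. Then $\ell(x_l)=1/4$ for $l>k$. For $l\leq k$, $\ell(x_l)=\rho_l/4-1$,
which is negative only for $l=k$.
\item For $x_i$ with $i<k$, take $\ell(b)=5/4$ and $\ell(y_{i+1})=1$. Then
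$\ell(x_l)>0$ for $l>i$. For $l\leq i$, $\ell(x_l)=\rho_l/4-\rho_{i+1}$, which
is negative only for $l=i$. \qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lm:flex}
$P_d$ has a flex which changes the length of $ab$ at first order.
\end{lemma}

\begin{proof}
Let $\xi_a,\xi_b,X_i,Y_i$ be the conewise linear functions associated to the
generators $a,b,x_i,y_i$. They differ by positive factors from those of the
generators in $\{t=1\}$. On the fan over $T_d$, the coordinates in the basis
$a,b,y_j$ are
$$ \xi_a+\sum_iX_i~,\qquad \xi_b+\sum_i\rho_iX_i~,\qquad
Y_j-\sum_im_{ij}X_i~. $$
Computing modulo the ideal generated by those linear forms, and using
(\ref{eq:sym}), we find that
$$ \xi_a\xi_b\equiv\Big(\sum_iX_i\Big)\Big(\sum_j\rho_jX_j\Big)
=\sum_{i,j}m_{ij}X_iX_j\equiv\sum_jX_jY_j=0~. $$
By Lemma \ref{lm:motion}, the family equal to $1$ on $ab$ and to $0$ on all
other edges is induced by a motion.
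\end{proof}

\begin{lemma}\label{lm:rank}
$T_d$ extends to a triangulation $\Tb_d$ of the convex hull $Q_d$ of $P_d$, in
which $ab$ has rank at least $d-4$.
\end{lemma}

\begin{proof}
For $d=4$ we have $x_j=(a+b)-y_j-2y_{j+1}$, with indices modulo $3$. The
points $x_j,y_j$ lie in a hyperplane, which meets the segment $ab$ at the
point $o$ corresponding to $a+b$. They are the vertices of an octahedron $O$,
star-shaped with respect to $o$, and $P_4$ is the bipyramid over $O$ with
apices $a$ and $b$. A projective map, finite on $O$, sends this hyperplane to
$\C\times\R$, with
$$ o\mapsto(0,0)~,\qquad y_j\mapsto(\zeta^j,-1)~,\qquad
x_j\mapsto(-\sqrt{-1}\,\zeta^j,\sqrt{3})~,\qquad\zeta=e^{2\pi\sqrt{-1}/3}~. $$
So $O$ is the octahedron of Sch\"onhardt \cite{schonhardt}, a triangular prism
twisted by $\pi/6$. It is obtained from its convex hull by removing the three
tetrahedra $[x_j,x_{j+1},y_{j-1},y_j]$. Adding to $T_4$ the joins of those
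tetrahedra with $a$ and with $b$ gives $\Tb_4$. We set $H_4=0$.

Now let $d>4$. Suppose that we have $\Tb_{d-1}$, and a $\Tb_{d-1}$-convex
function $H_{d-1}$ with $r_{H_{d-1}}(ab)\geq d-5$. The vertices of $P_d$ other
than $x_1$ and $y_1$ span a hyperplane, in which they form a copy of
$P_{d-1}$. The points $x_1$ and $y_1$ are on opposite sides of it, and $T_d$
is the union of the joins of $T_{d-1}$ with those two points. The join of
$\Tb_{d-1}$ with $y_1$ triangulates a convex pyramid $R$. We obtain $\Tb_d$ by
joining $x_1$ to the simplices in the facets of $R$ whose hyperplanes strictly
separate $x_1$ from the interior of $R$. The base $Q_{d-1}$ is one of those
facets, so $\Tb_d$ contains $T_d$.

Extend $H_{d-1}$ to a function $H_d$, affine on the simplices of $\Tb_d$, by
$H_d(y_1)=0$ and $H_d(x_1)=s$. It is convex on $R$. The function of $\Tb_d$
associated to the vertex $x_1$ is the maximum of $0$ and of the affine
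equations of the facets just considered, normalized to be $1$ at $x_1$. It is
convex, and is bent along all new interior walls except those which separate
two simplices over the same facet of $R$. Along the latter walls $H_d$ is
convex, because it is convex on that facet. So $H_d$ is convex for $s$ large
enough, and it is then bent along $Q_{d-1}$.

Consider the affine functions which agree with $H_d$ on the $d$-simplices
containing $ab$. Those coming from $R$ span an affine space of dimension at
least $d-5$, and they all vanish at $y_1$. The others do not vanish at $y_1$,
since $H_d$ is bent along $Q_{d-1}$. So $r_{H_d}(ab)\geq d-4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:sharp}]
By Lemmas \ref{lm:embedded}, \ref{lm:position} and \ref{lm:flex}, $P_d$ is a
weakly convex cross-polytope, star-shaped with respect to a vertex, which is
not infinitesimally rigid. By Lemma \ref{lm:rank}, its interior edge has rank
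at least $d-4$ in $\Tb_d$, and thus also in $T_d$. By Theorem \ref{tm:star},
neither rank can be larger.
\end{proof}

\begin{thebibliography}{99}

\bibitem{adiprasito}
K.~Adiprasito, \emph{Combinatorial Lefschetz theorems beyond positivity},
arXiv:1812.10454.

\bibitem{alex}
A.~D. Alexandrov, \emph{Convex polyhedra}, Springer, Berlin, 2005.

\bibitem{BBFK1}
G.~Barthel, J.-P. Brasselet, K.-H. Fieseler, and L.~Kaup, \emph{Combinatorial
intersection cohomology for fans}, Tohoku Math. J. \textbf{54} (2002), 1--41.

\bibitem{BBFK2}
G.~Barthel, J.-P. Brasselet, K.-H. Fieseler, and L.~Kaup, \emph{Combinatorial
duality and intersection product: a direct approach}, Tohoku Math. J.
\textbf{57} (2005), 273--292. Numbering as in arXiv:math/0309352.

\bibitem{borcea}
C.~S. Borcea, \emph{Infinitesimally flexible skeleta of cross-polytopes and
second-hypersimplices}, J. Geom. Graph. \textbf{12} (2008), 1--10.

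\bibitem{BL1}
P.~Bressler and V.~A. Lunts, \emph{Intersection cohomology on nonrational
polytopes}, Compositio Math. \textbf{135} (2003), 245--278.

\bibitem{BL2}
P.~Bressler and V.~A. Lunts, \emph{Hard Lefschetz theorem and Hodge--Riemann
relations for intersection cohomology of nonrational polytopes}, Indiana Univ.
Math. J. \textbf{54} (2005), 263--307.

\bibitem{brion}
M.~Brion, \emph{The structure of the polytope algebra}, Tohoku Math. J.
\textbf{49} (1997), 1--32.

\bibitem{dCM}
M.~A. de~Cataldo and L.~Migliorini, \emph{The hard Lefschetz theorem and the
topology of semismall maps}, Ann. Sci. \'Ecole Norm. Sup. \textbf{35} (2002),
759--772.

\bibitem{vienna}
R.~Connelly and J.-M. Schlenker, \emph{On the infinitesimal rigidity of weakly
convex polyhedra}, European J. Combin. \textbf{31} (2010), 1080--1090.

\bibitem{CPS}
R.~W. Cottle, J.-S. Pang, and R.~E. Stone, \emph{The linear complementarity
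problem}, Academic Press, Boston, 1992.

\bibitem{dehn}
M.~Dehn, \emph{\"Uber die Starrheit konvexer Polyeder}, Math. Ann. \textbf{77}
(1916), 466--473.

\bibitem{IS}
I.~Izmestiev and J.-M. Schlenker, \emph{Infinitesimal rigidity of polyhedra
with vertices in convex position}, Pacific J. Math. \textbf{248} (2010),
171--190.

\bibitem{kalai}
G.~Kalai, \emph{Rigidity and the lower bound theorem. I}, Invent. Math.
\textbf{88} (1987), 125--151.

\bibitem{karu}
K.~Karu, \emph{Hard Lefschetz theorem for nonrational polytopes}, Invent.
Math. \textbf{157} (2004), 419--447.

\bibitem{lawrence}
J.~Lawrence, \emph{Polytope volume computation}, Math. Comp. \textbf{57}
(1991), 259--271.

\bibitem{lee}
C.~W. Lee, \emph{P.L.-spheres, convex polytopes, and stress}, Discrete Comput.
Geom. \textbf{15} (1996), 389--421.

\bibitem{STW}
H.~Samelson, R.~M. Thrall, and O.~Wesler, \emph{A partition theorem for
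Euclidean $n$-space}, Proc. Amer. Math. Soc. \textbf{9} (1958), 805--807.

\bibitem{rcnp}
J.-M. Schlenker, \emph{A rigidity criterion for non-convex polyhedra},
Discrete Comput. Geom. \textbf{33} (2005), 207--221.

\bibitem{star}
J.-M. Schlenker, \emph{On weakly convex star-shaped polyhedra},
arXiv:0704.2901.

\bibitem{schneider}
R.~Schneider, \emph{Convex bodies: the Brunn--Minkowski theory}, second ed.,
Cambridge University Press, 2014.

\bibitem{schonhardt}
E.~Sch\"onhardt, \emph{\"Uber die Zerlegung von Dreieckspolyedern in
Tetraeder}, Math. Ann. \textbf{98} (1928), 309--312.

\bibitem{SvH}
Y.~Shenfeld and R.~van Handel, \emph{The extremals of Minkowski's quadratic
inequality}, Duke Math. J. \textbf{171} (2022), 957--1027.

\bibitem{whiteley}
W.~Whiteley, \emph{Infinitesimally rigid polyhedra. I. Statics of frameworks},
Trans. Amer. Math. Soc. \textbf{285} (1984), 431--465.

\end{thebibliography}

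\end{document}
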